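\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SDP}{\operatorname{SDP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof that the Grothendieck Constant is Less Than
$\frac{\pi}{2\log(1+\sqrt2)}-6.5\cdot10^{-5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof, checkable with a pocket calculator, that
$K_G<\frac{\pi}{2\log(1+\sqrt2)}-6.5\cdot10^{-5}$. This contains the main
theorem of \cite{LSX26}, where an improvement of $6.039\cdot10^{-5}$ over
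Krivine's bound was certified by computer.
\end{abstract}

\section{Introduction}

For a finite real matrix $A=(a_{ij})$, put
\[
 \OPT(A)=\max_{\varepsilon_i,\delta_j\in\{\pm1\}}
   \Big|\sum_{i,j}a_{ij}\varepsilon_i\delta_j\Big|,
 \qquad
 \SDP(A)=\sup_{x_i,y_j}\Big|\sum_{i,j}a_{ij}\ip{x_i}{y_j}\Big|,
\]
where $x_i,y_j$ range over unit vectors in a real Hilbert space.
Grothendieck's inequality \cite{Gro53} says that $\SDP(A)\le K\OPT(A)$ with
$K$ independent of $A$. The smallest such $K$ is the Grothendieck constant $K_G$.

In 1977, Krivine \cite{Kri77} obtained
\[
 K_G\le\frac{\pi}{2\rho}=1.7822\ldots,
 \qquad\text{where}\quad \rho:=\log(1+\sqrt2)=0.8813735\ldots
\]
Braverman, Makarychev, Makarychev, and Naor \cite{BMMN13} showed that this
inequality is strict. Quantitative versions of their approach give very small
gaps, such as $10^{-217}$ \cite{Hei26} and $10^{-17}$ \cite{SLX26b}. Gaps of
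order $10^{-5}$ were first reached by Heilman \cite{Hei26} and by Li, Saha, Xue,
Chaudhuri, Klivans, Kothari, and Meka \cite{LSX26}. The main theorem of
\cite{LSX26} is $K_G\le\frac{\pi}{2\rho}-6.039\cdot10^{-5}$. Its proof takes a
rounding scheme found by automated search, encloses the inverse of its
correlation function through degree $192$ in interval arithmetic, and controls
the remaining terms by complex analysis.

Stronger bounds have followed \cite{SLX26a,Pen26a,Pen26b}, and it is now known
that $1.773\le K_G\le1.7799$ \cite{HJM26b}. As far as we know, every existing
proof of a gap of $10^{-5}$ or more depends on a machine computation. We prove
the theorem of \cite{LSX26}, with a slightly better constant, without one.

\begin{theorem}[Main]\label{thm:main}
\[
 K_G<\frac{\pi}{2\log(1+\sqrt2)}-6.5\cdot10^{-5}.
\]
\end{theorem}

The idea is to rotate Krivine's hyperplane by a random angle that is a bilinear
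form in eight auxiliary Gaussians. Each angular Fourier mode of the correlation
function is then multiplied by an explicit rational function, and the result is
almost a cubic polynomial.

\begin{theorem}\label{thm:cubic}
Let $(X,Y)$ and $(X',Y')$ be independent pairs of standard Gaussian vectors in
$\R^4$, each pair having coordinatewise correlation $t\in[-1,1]$. Set
\begin{equation}\label{eq:H}
 \Phi_t=\frac{\ip{X}{X'}+\ip{Y}{Y'}}{6},
 \qquad
 H(t)=\E\arcsin\big(\sin(\rho t)\cos\Phi_t\big).
\end{equation}
Then
\[
 H(t)=0.7899\,t-0.0947\,t^3+\sum_{k\ge1}e_kt^k,
 \qquad\text{with}\quad \sum_{k\ge1}|e_k|<0.0021.
\]
\end{theorem}

What matters here is that $0.7899+0.0947-0.0021=0.8825$ exceeds $\rho$.
Ordinary hyperplane rounding can produce a small positive cubic term while
raising the linear term by almost the same amount. Mixing the two schemes in the
ratio $1:29$ cancels the cubic terms and leaves a linear coefficient above $\rho$.

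Rotating half-spaces are due to Krivine \cite{Kri23}. Their Fourier analysis was
developed in \cite{LSX26}, where it is applied to K\"onig's bilinear form and not
to $K_G$. Section~\ref{sec:discussion} gives further attributions. The paper
proceeds as follows.
\begin{enumerate}
 \item Section~\ref{sec:krivine} sets up the rounding framework.
 \item Section~\ref{sec:prelim} derives two series expansions.
 \item Section~\ref{sec:rotating} defines the rotating scheme and proves
 Theorem~\ref{thm:cubic}.
 \item Section~\ref{sec:mixed} mixes it with the hyperplane scheme and proves
 Theorem~\ref{thm:main}.
\end{enumerate}

\section{Krivine Rounding Schemes}\label{sec:krivine}

The material in this section is standard, and we include the short proofs. For a
power series $u(t)=\sum_k u_kt^k$, write $\|u\|=\sum_k|u_k|$. This norm satisfies
$\|uv\|\le\|u\|\,\|v\|$. Note that $\|\sin(\rho t)\|=\sinh\rho=1$.

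\begin{definition}[Achievable function]
A function $h:[-1,1]\to\R$ is \emph{achievable} if, for every matrix $A$ and all
unit vectors $x_i,y_j$,
\[
 \Big|\sum_{i,j}a_{ij}\,h(\ip{x_i}{y_j})\Big|\le\frac\pi2\OPT(A).
\]
\end{definition}

A convex combination of achievable functions is achievable.

\begin{lemma}[Hyperplane rounding \cite{Gro53,Kri77}]\label{lem:hyperplane}
The function $\arcsin t$ is achievable. If $u(t)=\sum_{k\ge1}u_kt^k$ is a real
series with $\|u\|\le1$, then there are maps $I,J$ from unit vectors to unit
vectors with $\ip{I(x)}{J(y)}=u(\ip xy)$. Hence $\arcsin u(t)$ is achievable.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in the span of the $x_i,y_j$. The signs
$\varepsilon_i=\sgn\ip G{x_i}$ and $\delta_j=\sgn\ip G{y_j}$ satisfy
Grothendieck's identity $\E\,\varepsilon_i\delta_j=\frac2\pi\arcsin\ip{x_i}{y_j}$,
which gives the first claim. For the second, put $s=\sqrt{1-\|u\|}$ and take
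\[
 I(x)=(s,0)\oplus\bigoplus_{k\ge1}\sqrt{|u_k|}\,x^{\otimes k},
 \qquad
 J(y)=(0,s)\oplus\bigoplus_{k\ge1}\sgn(u_k)\sqrt{|u_k|}\,y^{\otimes k}.
 \qedhere
\]
\end{proof}

\begin{lemma}[Nearly linear functions \cite{SLX26a,HJM26b}]\label{lem:linear}
If $\gamma t+e(t)$ is achievable, where $e(t)=\sum_{k\ge1}e_kt^k$ and
$\|e\|<\gamma$, then
\[
 K_G\le\frac{\pi}{2(\gamma-\|e\|)}.
\]
\end{lemma}

\begin{proof}
Since $\ip xy^k=\ip{x^{\otimes k}}{y^{\otimes k}}$, we have
$|\sum_{i,j}a_{ij}\,e(\ip{x_i}{y_j})|\le\|e\|\SDP(A)$. Therefore
$\gamma\SDP(A)\le\frac\pi2\OPT(A)+\|e\|\SDP(A)$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We first expand the integrand of \eqref{eq:H} in angular modes, and then compute
the expectation of each mode. Throughout, $m$ is an odd positive integer.

\begin{lemma}[Angular expansion]\label{lem:angular}
For real $\phi$ and $|w|<\pi/2$, there is an absolutely convergent expansion
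\[
 \arcsin(\sin w\cos\phi)=\sum_{k\ge1}\sum_m f_{k,m}\,w^k\cos m\phi .
\]
For $k\ge2$, the sum $\sum_m|f_{k,m}|$ is at most the coefficient of $w^k$ in
$\frac12\int_0^w\sec s\,ds$. The terms with $k\le7$ add up to
$\sum_{m\le7}c_m(w)\cos m\phi$, where
\begin{align*}
 c_1(w)&=w-\frac{w^3}{24}-\frac{7w^5}{960}-\frac{421w^7}{322560},
 &c_5(w)&=\frac{3w^5}{640}+\frac{w^7}{1024},\\
 c_3(w)&=\frac{w^3}{24}+\frac{w^5}{384}-\frac{17w^7}{46080},
 &c_7(w)&=\frac{5w^7}{7168}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\kappa=\tan^2(w/2)$, so that $\cos w=\frac{1-\kappa}{1+\kappa}$ and
$\sin^2w=\frac{4\kappa}{(1+\kappa)^2}$. Then
\[
 \frac{\partial}{\partial w}\arcsin(\sin w\cos\phi)
 =\frac{\cos w\cos\phi}{\sqrt{1-\sin^2w\cos^2\phi}}
 =\frac{(1-\kappa)\cos\phi}
       {(1-\kappa e^{2\ii\phi})^{1/2}(1-\kappa e^{-2\ii\phi})^{1/2}}.
\]
Write $(1-x)^{-1/2}=\sum_p b_px^p$, so that $b_0=1$, $b_1=\frac12$, and $b_p$
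decreases. Expanding both square roots and using the symmetry
$p\leftrightarrow q$ turns the right side into
\begin{equation}\label{eq:Q}
 \cos\phi+\sum_{j\ge1}(Q_j-Q_{j-1})\kappa^j,
 \qquad
 Q_j=\sum_{p+q=j}b_pb_q\cos\big((2p-2q+1)\phi\big).
\end{equation}
The cosine coefficients of $Q_j$ add up to $\sum_{p+q=j}b_pb_q=1$. The
coefficient of $\cos((2r+1)\phi)$ comes from $p-q=r$ or from $q-p=r+1$,
according to the parity of $j-r$. It is zero for $j<r$. For $j\ge r$ it equals
$b_{\lceil(j+r)/2\rceil}b_{\lfloor(j-r)/2\rfloor}$, which is nonincreasing in $j$.
So the only positive coefficient of $Q_j-Q_{j-1}$ is $b_j$, at $r=j$. Since its
coefficients add up to zero, their absolute values add up to $2b_j\le1$.

Now $\kappa$ has nonnegative Taylor coefficients in $w$, and
$\sum_{j\ge1}\kappa^j=\frac12(\sec w-1)$. Integrating \eqref{eq:Q} from $0$ to
$w$ gives the expansion and the bound. The formulas for $c_m$ follow by putting
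$x=\cos\phi$ in
\begin{multline*}
 \arcsin(x\sin w)=xw+\frac{x^3-x}{6}w^3+\frac{9x^5-10x^3+x}{120}w^5\\
 +\frac{225x^7-315x^5+91x^3-x}{5040}w^7+O(w^9).\qquad\qedhere
\end{multline*}
\end{proof}

\begin{lemma}[Mode multipliers]\label{lem:multiplier}
Let $\Lambda_m(t)=\E\cos(m\Phi_t)$, let $z=m^2/(36+m^2)$, and let $B=2z(1-2z)$.
Then
\begin{equation}\label{eq:Lambda}
 \Lambda_m(t)=\frac{(1-z)^4}{(1+Bt^2+z^2t^4)^2}.
\end{equation}
Its Taylor polynomial of degree six is
\begin{equation}\label{eq:L}
 L_m(t)=(1-z)^4\big[1-2Bt^2+(3B^2-2z^2)t^4+(6Bz^2-4B^3)t^6\big],
\end{equation}
and
\[
 \|\Lambda_m\|\le\min\Big(1,\frac9{m^2}\Big),
 \qquad
 \|\Lambda_m-L_m\|\le\frac9{m^2}\,z^4(5-4z).
\]
\end{lemma}

\begin{proof}
Write $X,Y=\sqrt{(1+t)/2}\,\xi\pm\sqrt{(1-t)/2}\,\zeta$ with $\xi,\zeta$
independent standard Gaussian vectors, and likewise for $X',Y'$. Then
$6\Phi_t=(1+t)\ip{\xi}{\xi'}+(1-t)\ip{\zeta}{\zeta'}$. In $\R^4$ we have
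$\E e^{\ii s\ip{\xi}{\xi'}}=\E e^{-s^2|\xi|^2/2}=(1+s^2)^{-2}$. Hence
\[
 \Lambda_m(t)=\Big(1+\frac{m^2(1+t)^2}{36}\Big)^{-2}
              \Big(1+\frac{m^2(1-t)^2}{36}\Big)^{-2},
\]
which is \eqref{eq:Lambda}. The binomial series gives \eqref{eq:L}.

Choose $\theta\in(0,\pi/2)$ with $\tan\theta=m/6$. Then $z=\sin^2\theta$ and
$B=2z\cos2\theta$, so $\Lambda_m$ is the square of
\[
 \frac{(1-z)^2}{(1+ze^{2\ii\theta}t^2)(1+ze^{-2\ii\theta}t^2)}
 =\frac3m(1-z)\sum_{k\ge0}\sin\big(2(k+1)\theta\big)(-zt^2)^k.
\]
The left side has norm at most $1$, being the product of two geometric series of
norm $1$. The right side shows that the coefficient of $t^{2k}$ in $\Lambda_m$ has
absolute value at most $\frac9{m^2}(1-z)^2(k+1)z^k$. Summing over $k\ge0$ and
over $k\ge4$ gives the other two bounds.
\end{proof}

\section{The Rotating Scheme}\label{sec:rotating}

\begin{definition}[The rotating scheme]
Let $x_i,y_j\in\R^N$ be unit vectors, and let $I,J$ be the maps of
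Lemma~\ref{lem:hyperplane} for $u(t)=\sin(\rho t)$. Sample independent $4\times N$
matrices $\Gamma,\Gamma'$ with independent standard Gaussian entries, and put
$\psi(x)=\frac16\ip{\Gamma x}{\Gamma'x}$. The \emph{rotating scheme} applies
hyperplane rounding to the unit vectors
\[
 U_i=I(x_i)\otimes\big(\cos\psi(x_i),\ \sin\psi(x_i)\big),
 \qquad
 V_j=J(y_j)\otimes\big(\cos\psi(y_j),\ -\sin\psi(y_j)\big).
\]
\end{definition}

\begin{lemma}\label{lem:achievable}
The function $H$ in \eqref{eq:H} is achievable.
\end{lemma}

\begin{proof}
With $t=\ip{x_i}{y_j}$, we have
$\ip{U_i}{V_j}=\sin(\rho t)\cos(\psi(x_i)+\psi(y_j))$, and $\psi(x_i)+\psi(y_j)$
has the law of $\Phi_t$. Thus $\E\arcsin\ip{U_i}{V_j}=H(t)$. For every value of
$(\Gamma,\Gamma')$, Lemma~\ref{lem:hyperplane} gives
$|\sum_{i,j}a_{ij}\arcsin\ip{U_i}{V_j}|\le\frac\pi2\OPT(A)$. Now take expectations.
\end{proof}

\paragraph{Proof overview for Theorem~\ref{thm:cubic}.}
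By Lemmas~\ref{lem:angular} and~\ref{lem:multiplier},
\begin{equation}\label{eq:series}
 H(t)=\sum_{k,m}f_{k,m}\,\rho^kt^k\Lambda_m(t),
\end{equation}
and this series converges absolutely in the norm $\|\cdot\|$. We split it into
the polynomial \emph{head}
\[
 P(t)=c_1(\rho t)L_1(t)+c_3(\rho t)L_3(t)+c_5(\rho t)L_5(t)
\]
and the \emph{remainder} $H-P$. The remainder is handled by the triangle
inequality, and the head is multiplied out. The numerical inputs, rounded to the
digits shown, are
\[
 \rho\approx0.88137359,\quad \rho^3\approx0.68466810,\quad
 \rho^5\approx0.53186346,\quad \rho^7\approx0.41316186,
\]
together with $\sin\rho\approx0.7716133$ and $\cos\rho\approx0.6360919$.

\subsection{Bounding the Remainder}

\begin{lemma}[Remainder bound]\label{lem:remainder}
$\|H-P\|<0.00121$.
\end{lemma}

\begin{proof}
Since $\|\Lambda_m\|\le1$, Lemma~\ref{lem:angular} bounds the total norm of the
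terms of \eqref{eq:series} with $k>7$ by
\[
 \frac12\Big[\log\frac{1+\sin\rho}{\cos\rho}
  -\Big(\rho+\frac{\rho^3}6+\frac{\rho^5}{24}+\frac{61\rho^7}{5040}\Big)\Big]
 <\frac{1.024304-1.022646}{2}<0.00083.
\]
The rest of $H-P$ is $\sum_{m\le7}c_m(\rho t)R_m(t)$, where $R_m=\Lambda_m-L_m$
for $m=1,3,5$ and $R_7=\Lambda_7$. Lemma~\ref{lem:multiplier} and the formulas
for $c_m$ give the upper bounds in the last three columns below.
\begin{center}
\begin{tabular}{cclll}
\toprule
$m$ & $z$ & $\|c_m(\rho t)\|$ & $\|R_m\|$ & product\\
\midrule
$1$ & $1/37$  & $0.915$   & $0.000024$ & $0.000022$\\
$3$ & $1/5$   & $0.0301$  & $0.00672$  & $0.000203$\\
$5$ & $25/61$ & $0.0029$  & $0.0342$   & $0.000100$\\
$7$ & $49/85$ & $0.00029$ & $9/49$     & $0.000054$\\
\bottomrule
\end{tabular}
\end{center}
The last column adds up to less than $0.00038$.
\end{proof}

\subsection{Computing the Head}

\begin{lemma}[Head bound]\label{lem:head}
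$\|P-(0.7899\,t-0.0947\,t^3)\|<0.00089$.
\end{lemma}

\begin{proof}
For $m=1,3,5$ we have $B=\frac{70}{1369},\ \frac6{25},\ \frac{550}{3721}$,
respectively. Rounded to six decimals, the factors in $P$ are
\begin{align*}
 c_1(\rho t)&\approx0.881374\,t-0.028528\,t^3-0.003878\,t^5-0.000539\,t^7,\\
 L_1(t)&\approx0.896196-0.091649\,t^2+0.005720\,t^4-0.000278\,t^6,\\[1ex]
 c_3(\rho t)&\approx0.028528\,t^3+0.001385\,t^5-0.000152\,t^7,\\
 L_3(t)&\approx0.409600-0.196608\,t^2+0.038011\,t^4+0.000944\,t^6,\\[1ex]
 c_5(\rho t)&\approx0.002493\,t^5+0.000403\,t^7,\\
 L_5(t)&\approx0.121308-0.035861\,t^2-0.032800\,t^4+0.016503\,t^6.
\end{align*}
The table lists the coefficients of the three products of these rounded
polynomials, in units of $10^{-6}$ and rounded to the nearest unit.
\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
 & $t$ & $t^3$ & $t^5$ & $t^7$ & $t^9$ & $t^{11}$ & $t^{13}$\\
\midrule
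$m=1$ & $789884$ & $-106344$ & $4181$  & $-536$ & $35$  & $-2$ & $0$\\
$m=3$ &          & $11685$   & $-5042$ & $750$  & $109$ & $-4$ & $0$\\
$m=5$ &          &           & $302$   & $-41$  & $-96$ & $28$ & $7$\\
\midrule
sum   & $789884$ & $-94659$  & $-559$  & $173$  & $48$  & $22$ & $7$\\
\bottomrule
\end{tabular}
\end{center}
The distance from the last row to $0.7899\,t-0.0947\,t^3$ is
\[
 16+41+559+173+48+22+7=866\text{ units}.
\]
It remains to account for rounding. The nine coefficients of the $c_m(\rho t)$
contribute at most $4.5$ units, since $\|L_m\|\le1$. Each $L_m$ is rounded by at
most $2$ units, and the norms of the three rounded $c_m(\rho t)$ add up to less
than $1$, so this contributes at most $2$ units. The eighteen table entries
contribute at most $9$ units. The total is less than $866+16<890$ units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Add the bounds in Lemmas~\ref{lem:remainder} and~\ref{lem:head}.
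\end{proof}

\section{The Mixed Scheme}\label{sec:mixed}

We now choose the preprocessing for the hyperplane scheme so that it cancels the
cubic term of $H$.

\begin{lemma}[A cubic from the hyperplane scheme]\label{lem:correction}
Let
\[
 \beta=\frac{0.0947}{29},\qquad \eta=5\cdot10^{-6},\qquad
 \alpha=\rho+\beta-\eta.
\]
Then $\alpha t+\beta t^3$ is achievable.
\end{lemma}

\begin{proof}
We have $0.884<\alpha<0.885$ and $\beta<0.00327<\alpha^3/210$. Since
$\alpha+\beta<\pi/2$, Lemma~\ref{lem:hyperplane} reduces the claim to
$\|\sin(\alpha t+\beta t^3)\|\le1$. Replacing $t$ by $\ii t$ shows that this norm
equals $\|S\|$, where $S(t)=\sinh(\alpha t-\beta t^3)$. Put
\[
 T(t)=\beta t^3\Big(1+\frac{\alpha^2t^2}2+\frac{\alpha^4t^4}{24}\Big),
 \qquad
 D(t)=\cosh(\alpha t)\sinh(\beta t^3)-T(t).
\]
The series $D$ has nonnegative coefficients. So does
\[
 S+D=\sinh(\alpha t)\cosh(\beta t^3)-T(t),
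\]
because $\beta\le\alpha^3/210$ makes the three coefficients of $T$ at most
$\alpha^3/3!$, $\alpha^5/5!$, and $\alpha^7/7!$. Hence
$\|S\|\le\|S+D\|+\|D\|=S(1)+2D(1)$. Finally,
$S(1)=\sinh(\rho-\eta)\le1-\eta$, and
\begin{align*}
 D(1)&=\beta\Big(\cosh\alpha-1-\frac{\alpha^2}2-\frac{\alpha^4}{24}\Big)
        +(\sinh\beta-\beta)\cosh\alpha\\
     &<0.0033\cdot0.0007+10^{-8}<\eta/2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:achievable} and~\ref{lem:correction}, the mixture
\[
 \frac1{30}H(t)+\frac{29}{30}(\alpha t+\beta t^3)
\]
is achievable. By Theorem~\ref{thm:cubic} and the choice of $\beta$, it equals
$\gamma t+e(t)$, where
\[
 \gamma=\frac{0.7899+29\alpha}{30}=\frac{0.8846+29\rho-29\eta}{30},
 \qquad
 \|e\|<\frac{0.0021}{30}.
\]
Since $\rho<0.881374$,
\[
 \gamma-\|e\|>\rho+\frac{0.8825-\rho-29\eta}{30}
 >\rho+\frac{0.001126-0.000145}{30}>\rho+3.25\cdot10^{-5}.
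\]
The derivative of $s\mapsto\pi/(2s)$ is less than $-2$ for $0<s<0.886$. So
Lemma~\ref{lem:linear} yields
\[
 K_G\le\frac{\pi}{2(\rho+3.25\cdot10^{-5})}<\frac\pi{2\rho}-6.5\cdot10^{-5}.
 \qedhere
\]
\end{proof}

\section{Discussion and Related Work}\label{sec:discussion}

\paragraph{Why does the rotation help?}
This paragraph is motivation only. As in \cite{BMMN13}, the quantity to increase
is the correlation function at $t=\ii$, divided by $\ii$. At this point the
integrand of \eqref{eq:H} becomes
\[
 \operatorname{arsinh}(\cos\phi)\approx
 0.9065\cos\phi-0.0270\cos3\phi+0.0021\cos5\phi-\cdots,
\]
and the $m$-th mode is multiplied by $\Lambda_m(\ii)=(1+m^4/324)^{-2}$. This
factor is about $0.994$ for $m=1$ and is $0.64$ for $m=3$. The gain from damping
the negative third mode outweighs the losses in the other modes. The parameters
$4$ and $6$ in \eqref{eq:H} were chosen so that, in addition, the terms of degree
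five and higher nearly cancel.

\paragraph{Sources of the ingredients.}
Mixing a new scheme into the hyperplane scheme is the idea of \cite{BMMN13}. A
half-space rotated by a quadratic function of an auxiliary Gaussian appears in
\cite{Kri23}. In \cite{LSX26} it is extended to a radial family in higher
dimensions, whose K\"onig value is computed mode by mode. That computation is the
closest antecedent of Section~\ref{sec:prelim}. Giving different Gaussian
coordinates different correlations, here $\sin(\rho t)$ and $t$, follows the
limiting schemes of \cite{SLX26a}. The criterion in Lemma~\ref{lem:linear}, which
avoids inverting a series, is also from \cite{SLX26a}; the direct proof is as in
\cite{HJM26b,Pen26b}. Mixtures with more than one preprocessing are used for the
complex constant in \cite{HJM26a}.

The contribution of this paper is the bilinear angle $\Phi_t$, whose multipliers
are rational and decay in norm, together with the explicit estimates that reduce
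the bound to Theorem~\ref{thm:cubic} and Lemma~\ref{lem:correction}.

\paragraph{Open challenges.}
Theorem~\ref{thm:main} is weaker than the computer-assisted bounds of
\cite{SLX26a,Pen26a,Pen26b,HJM26b}. The cubic term in Lemma~\ref{lem:correction}
must be small, which forces a small weight on the rotating scheme. It would be
interesting to reach $K_G<1.78$ by an argument of comparable length.

\end{document}
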